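\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}[subsubsection]{Theorem}
\newtheorem{Pp}[subsubsection]{Proposition}
\newtheorem{Lm}[subsubsection]{Lemma}
\newtheorem{Def}[subsubsection]{Definition}
\newtheorem{Rem}[subsubsection]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}\nc{\sssec}{\subsubsection}\nc{\on}{\operatorname}
\nc{\cA}{\mathcal A}\nc{\cB}{\mathcal B}\nc{\cC}{\mathcal C}\nc{\cE}{\mathcal E}
\nc{\cK}{\mathcal K}\nc{\cL}{\mathcal L}\nc{\cM}{\mathcal M}\nc{\cO}{\mathcal O}
\nc{\cQ}{\mathcal Q}\nc{\cS}{\mathcal S}\nc{\cV}{\mathcal V}\nc{\cY}{\mathcal Y}
\nc{\cZ}{\mathcal Z}\nc{\bA}{\mathbf A}
\nc{\GG}{\mathbb G}\nc{\HH}{\mathbb H}\nc{\ZZ}{\mathbb Z}
\nc{\dG}{\check{\mathbb G}}\nc{\dH}{\check{\mathbb H}}
\nc{\Gm}{\mathbb G_m}\nc{\Qlb}{\bar{\mathbb Q}_\ell}
\nc{\GL}{\on{GL}}\nc{\GSp}{\on{GSp}}\nc{\GSO}{\on{GSO}}
\nc{\Bun}{\on{Bun}}\nc{\Pic}{\on{Pic}}\nc{\Rep}{\on{Rep}}\nc{\Aut}{\on{Aut}}
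\nc{\Hom}{\on{Hom}}\nc{\End}{\on{End}}\nc{\Ext}{\on{Ext}}\nc{\Sym}{\on{Sym}}
\nc{\RG}{\on{R\Gamma}}\nc{\D}{\on{D}}\nc{\id}{\on{id}}\nc{\pr}{\on{pr}}
\nc{\tr}{\on{tr}}\nc{\ev}{\on{ev}}\nc{\pf}{\on{pf}}\nc{\Pf}{\on{Pf}}
\renewcommand{\H}{\on{H}}
\nc{\iso}{\,\widetilde\to\,}\nc{\la}{\leftarrow}\nc{\ra}{\rightarrow}

\begin{document}

\title[Automorphic sheaves for $\GSp_4$]{On the Hecke property and the
non-vanishing of automorphic sheaves for $\GSp_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lysenko has attached a nonzero Hecke eigen-sheaf to every $\GSp_4$-local system on
a curve whose underlying rank 4 local system is irreducible, by theta-lifting from
$\GSO_6$. We give a short proof of his theorem. The Hecke isomorphisms come from an
explicit polar decomposition, with no use of the spectral action. The non-vanishing
is read off from the top cohomology group of a single period.
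\end{abstract}
\maketitle

\section{Introduction}

\ssec{} Fix a smooth projective connected curve $X$ over an algebraically closed
field $k$ of characteristic $p>2$, and put $\GG=\GSp_4$, $\HH=\GSO_6$. Take a
$\dG$-local system $E_{\dG}$ on $X$ whose underlying rank 4 local system $E$ is
irreducible. The automorphic sheaf of $E$ gives a sheaf on $\Bun_{\HH}$. Let $\cK$
be its theta-lift to $\Bun_{\GG}$. We reprove both parts of the main theorem of
Lysenko's paper (\cite{L4}, Theorem~3.3.4):
\begin{itemize}
\item[i)] $\cK$ is a direct sum of two $E_{\dG}$-Hecke eigen-sheaves, indexed by
$\mu_2$;
\item[ii)] $\cK$ is nonzero.
\end{itemize}

\sssec{} The theta-lifting provides Hecke isomorphisms for $\cK$ only for
representations of the larger group $\dH\supset\dG$. The passage to $\dG$ in
\cite{L4} relies on two theorems of \cite{AGKRRV}: the nilpotence of the singular
support, and the spectral decomposition over the stack of restricted local systems.

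We use linear algebra instead. The given isomorphisms amount to a point $(c,b)$ of
$\dH\subset\Gm\times\GL_4$ with values in a commutative ring. The failure of $b$ to
be a symplectic similitude is measured by $t=c^{-1}bb^{\dagger}$. By Schur's lemma,
and because $X$ has no cohomology above degree 2, there is an involution $\epsilon$
of $\cK$ with $(t-\epsilon)^3=0$. This involution gives the decomposition, and the
matrix $(\epsilon t)^{-1/2}b$ gives the Hecke property.

The description of Hecke objects through the ring of functions on the dual group
goes back to \cite{AG}. It is applied to objects of finite length in abelian
categories in (\cite{L4}, Appendix~B). The algebra in which our matrices have their
entries is an internal endomorphism algebra in the sense of \cite{Os}. An
endomorphism playing the role of $\epsilon$ occurs in the proof of (\cite{L4},
Proposition~3.1.4). The new ingredient is the correction by a square root.

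\sssec{} For data defined over a finite field, ii) is derived in \cite{L4} from the
theory of automorphic forms, by an argument of W.~T.~Gan. The general case is
(\cite{L5}, Theorem~2.6.2), an application of Lysenko's calculation of the geometric
linear periods for $\GL_{2n}$. The classical models for that calculation are
\cite{BF, FJ}.

We borrow from \cite{L5} the choice of the period and the first reductions: adding a
section, stratifying, and passing to a closed substack. The hardest part of
\cite{L5} determines how the contributions of the strata fit together, using
Springer sheaves and orbits on flag varieties. We observe that this part is not
needed for ii). One stratum contributes in a degree that exceeds those of all the
others by at least two, so its contribution survives. This also lets us pass to the
closed substack one stratum at a time, where it takes only two applications of Serre
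duality.

\sssec{} We use no result of \cite{L4}, \cite{L5} or \cite{AGKRRV}. What we quote is
the earlier theory of the automorphic sheaves for $\GL_4$ and $\GSO_6$ and of the
theta-kernel, on which \cite{L4, L5} are also built. It is stated in
Section~\ref{Sect_setting}.

For general groups, Gaitsgory and Raskin \cite{GR} deduce from characteristic zero a
geometric Langlands equivalence over a union of components of the stack of restricted
local systems. The preprint \cite{O} asserts, under hypotheses on $p$, that no
component is missing. That route to the existence of eigen-sheaves passes through
\cite{AGKRRV} and the proof of the geometric Langlands conjecture in characteristic
zero. We do not use it either.

\sssec{Organization} Section~\ref{Sect_setting} contains the definitions and the
quoted results. In Section~\ref{Sect_results} we state two propositions, one for each
of i) and ii), and deduce the theorem. The propositions are proved in
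Section~\ref{Sect_proofs}.

\ssec{Notation}

\sssec{} Sheaves are \'etale $\Qlb$-sheaves with $\ell\ne p$. We omit Tate twists, and
often omit inverse images under evident maps. For an algebraic stack $\cY$ locally of
finite type, $\D^{\prec}(\cY)$ consists of the complexes with constructible cohomology
that are bounded above on each open substack of finite type. Idempotents split in it,
since it is closed under direct summands in the cocomplete category of all sheaves.
A complex is \emph{glued from} a finite family of complexes if it is a successive
extension of them in some order.

Let $g$ be the genus of $X$, $\Omega$ its canonical bundle, $\Bun_n$ the stack of rank
$n$ bundles, and $\Pic X=\Bun_1$. A local system $\cE$ on $X$ has symmetric powers
$\cE^{(d)}$ on $X^{(d)}$. If $\chi$ has rank one, $A\chi$ is the character local system
on $\Pic X$ whose inverse image to $X^{(d)}$ is $\chi^{(d)}$. Let $\cL_\psi$ be a
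nontrivial Artin--Schreier sheaf on $\mathbb A^1$.

\sssec{} \label{Sect_groups}
A point of $\Bun_{\GG}$ is a rank 4 bundle $M$ with a symplectic form valued in a line
bundle $\cA$. A point of $\Bun_{\HH}$ is a rank 6 bundle $\cV$ with a nondegenerate
symmetric form valued in a line bundle $\cC$, and a compatible isomorphism
$\det\cV\iso\cC^3$. The action on $\wedge^2k^4$ identifies $\HH$ with
$(\GL_4\times\Gm)/\{(z,z^{-2})\}$. Dually,
$$
\dH=\{(c,b)\in\Gm\times\GL_4\mid\det b=c^2\}.
$$
Let $V_0$ be the representation $(c,b)\mapsto b$. Put $b^{\dagger}=J^{-1}\,{}^tb\,J$,
where $J$ is the matrix of the standard symplectic form on $V_0$. We identify $\dG$
with its image under the embedding $\kappa:\dG\hookrightarrow\dH$ of \cite{L3}. This
image is the subgroup given by $bb^{\dagger}=c$.

\section{Hecke structures and the theta-lifting}
\label{Sect_setting}

Nothing in this section is new.

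\ssec{Hecke structures}

\sssec{} The Hecke functors define an action $(V,F)\mapsto V*F$ of the monoidal
category $\Rep(\dG^n)$ on $\D^{\prec}(\Bun_{\GG}\times X^n)$, the $i$-th factor acting
at the $i$-th point. These actions commute with tensoring by local systems on $X^n$
and are compatible with base change in $X^n$, in particular with restriction to
diagonals (cf. \cite{G2}, Section~2). For $K\in\D^{\prec}(\Bun_{\GG})$ write $K_{X^n}$
for its inverse image to $\Bun_{\GG}\times X^n$. In the notation of \cite{L3, L4},
$V*K_X=\H^{\la}_{\GG}(V,K)[-1]$.

Let $E_{\dG}$ be a $\dG$-local system on $X$, and $E^V$ the local system it attaches
to a representation $V$. The following is (\cite{L4}, Definition~2.1.1) with the
shifts removed.

\begin{Def}
Let $\Sigma$ be $\dG$ or $\dH$. A $\Sigma$-Hecke structure on $K$, with eigenvalue
$E_{\dG}$, is a family of isomorphisms $\alpha_V:V*K_X\iso K\boxtimes E^V$, functorial
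in $V\in\Rep(\Sigma)$, such that for all $V,V'$:
\begin{itemize}
\item[H1)] the isomorphism
$(V\boxtimes V')*K_{X^2}\iso K\boxtimes E^V\boxtimes E^{V'}$ given by applying
$\alpha_V$ at the first point and $\alpha_{V'}$ at the second does not depend on the
order in which they are applied;
\item[H2)] its restriction to the diagonal is $\alpha_{V\otimes V'}$.
\end{itemize}
An $E_{\dG}$-Hecke eigen-sheaf is a complex with a $\dG$-Hecke structure.
\end{Def}

\ssec{Automorphic sheaves for $\GL_4$ and $\GSO_6$}

\sssec{} \label{Sect_E}
From now on $E_{\dG}$ is given by an irreducible local system $E$ of rank 4, a local
system $\chi$ of rank one, and a symplectic form $\omega:\wedge^2E\to\chi$. Let
$\Aut_E$ be the cuspidal Hecke eigen-sheaf on $\Bun_4$ of \cite{FGV, G1}. By
(\cite{L2}, Lemma~17), a shift of $\Aut_E\boxtimes A\chi$ descends under
$$
\Bun_4\times\Pic X\to\Bun_{\HH},\qquad (W,\cB)\mapsto(\wedge^2W)\otimes\cB,
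$$
to a perverse sheaf $K_{E,\chi,\HH}$. It is a Hecke eigen-sheaf for the $\dH$-local
system induced from $E_{\dG}$ by $\kappa$. Whether $E^{V_0}$ is $E$ or $E^*$ depends
on the normalization of $\kappa$ and of the Hecke functors. We will use only that
$E^{V_0}$ is irreducible.

\sssec{} For integers $\lambda=(0\le d_1\le d_2\le d_3\le d_4)$ let $X^{\lambda}$ be
the scheme of effective divisors $D_1\le\ldots\le D_4$ with $\deg D_i=d_i$. It is
projective of dimension $d_4$. Put $N_i=\Omega^{4-i}(D_i)$, and let
$\iota_i:N_i\hookrightarrow N_{i+1}\otimes\Omega$ be the inclusion.

Let $\cQ^{\lambda}$ classify a point of $X^{\lambda}$ and a flag of bundles
$0=W_0\subset W_1\subset\ldots\subset W_4=W$ with isomorphisms $W_i/W_{i-1}\iso N_i$.
Define $\ev=\ev_1+\ev_2+\ev_3:\cQ^{\lambda}\to\mathbb A^1$, where $\ev_i$ is the Serre
pairing of $\iota_i$ with the class of $W_{i+1}/W_{i-1}$ in $\Ext^1(N_{i+1},N_i)$.

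Let $\Bun'_4$ classify $W\in\Bun_4$ with a nonzero map $\Omega^3\to W$. The inclusion
$\Omega^3\subset N_1\subset W$ defines $\nu^{\lambda}:\cQ^{\lambda}\to\Bun'_4$.

\begin{Thm}[\cite{FGV, G1}; \cite{L1}, Proposition~2]
\label{Thm_Aut}
a) On each component of $\Bun_4$, the sheaf $\Aut_E$ is the extension by zero from an
open substack of finite type. The set of $W$ at which its stalk is nonzero is stable
under $W\mapsto W(\pm x)$ for $x\in X$.

\noindent
b) Let $n\ge0$. Over the part of $\Bun'_4$ where $\deg W=n+6\deg\Omega$, a shift of
the inverse image of $\Aut_E$ is glued from the complexes
$$
\nu^{\lambda}_!(\ev^*\cL_\psi\otimes E_{\lambda})[-2(3d_1+2d_2+d_3)],
\qquad d_1+\ldots+d_4=n.
$$
Here $E_{\lambda}$ is a constructible sheaf on $X^{\lambda}$ placed in usual degree
zero. If $\lambda=(0,0,d,d)$, so that $X^{\lambda}=X^{(d)}$, then $E_{\lambda}$ agrees
with $(\wedge^2E)^{(d)}$ over the reduced divisors.
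\end{Thm}

Part a) comes from cuspidality and the Hecke property. Part b) is Laumon's
construction of $\Aut_E$ combined with the geometric Casselman--Shalika formula; the
sheaf $E_{\lambda}$ is denoted $E^{\lambda}_-$ in \cite{L1}. Neither part involves
$\omega$.

\ssec{Theta-lifting}

\sssec{} Let $\Bun_{\GG\HH}$ classify $(M,\cA)\in\Bun_{\GG}$,
$(\cV,\cC)\in\Bun_{\HH}$ and an isomorphism $\cA\otimes\cC\iso\Omega$. The kernel
$\Aut_{\GG\HH}$ is, up to a shift, the inverse image of the theta-sheaf under the
metaplectic lift of $(M,\cV)\mapsto M\otimes\cV$ (\cite{L2}, Section~3.2). Let $\cM$
be its direct image with compact supports to $\Bun_{\GG}\times\Bun_{\HH}$. Writing $q$
for any projection that forgets $\Bun_{\HH}$, one sets
$$
F_{\GG}(K)=q_!(\cM\otimes K)[-\dim\Bun_{\HH}].
$$
We apply this to complexes $K\in\D^{\prec}(\Bun_{\HH})$ which on each component are
extended by zero from an open substack of finite type, such as $K_{E,\chi,\HH}$. Only
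finitely many components have a given $\deg\cC$, so
$F_{\GG}(K)\in\D^{\prec}(\Bun_{\GG})$.

Given $U\in\Bun_2$ and $\cC\in\Pic X$, put $\cA=\Omega\otimes\cC^{-1}$ and
$Q=\Hom(\Sym^2U,\cC)$. The dual space $Q^*=\H^1(X,\cA\otimes\Sym^2U)$ parametrizes
symplectic extensions $0\to U\otimes\cA\to M\to U^*\to0$, so it maps to $\Bun_{\GG}$.
Let $\cY_{U,\cC}$ classify $\cV\in\Bun_{\HH}$ with the given $\cC$, and a map
$U\to\cV$. Restricting the symmetric form to $U$ defines $\pi:\cY_{U,\cC}\to Q$.

\begin{Thm}
\label{Thm_theta}
a) {\rm(\cite{L3}, Theorem~2.5.8)} Over the stack classifying $x\in X$, $M$, $\cV$ and
$\cA\otimes\cC\iso\Omega(ax)$ for some $a\in\ZZ$, there are isomorphisms
$$
\H^{\la}_{\HH}(V,\Aut_{\GG\HH})\iso\H^{\ra}_{\GG}(V,\Aut_{\GG\HH}),
$$
functorial in $V\in\Rep(\dH)$. Their iterates are compatible with permutation of the
points and with restriction to the diagonal.

\noindent
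b) {\rm(\cite{L2}, Proposition~1 and Section~3)} The inverse image of $F_{\GG}(K)$ to
$Q^*$ is, up to a shift, the Fourier transform of $\pi_!K$.
\end{Thm}

Part b) is the Schr\"odinger model of the theta-sheaf for the lagrangian subbundle
$U\otimes\cA\otimes\cV\subset M\otimes\cV$. The next lemma is the `backward
functoriality' of \cite{L4}, and we include Lysenko's argument.

\begin{Lm}
\label{Lm_backward}
The complex $F_{\GG}(K_{E,\chi,\HH})$ carries an $\dH$-Hecke structure.
\end{Lm}
\begin{proof}
Pushing Theorem~\ref{Thm_theta}~a) forward, we get by base change
$\H^{\la}_{\HH}(V,\cM)\iso\H^{\ra}_{\GG}(V,\cM)$. Exchanging $\la$ and $\ra$ amounts
to twisting $V$ by a Chevalley involution. Up to inner automorphisms, the Chevalley
involution of $\dH$ is $(c,b)\mapsto(c^{-1},(b^{\dagger})^{-1})$, and it restricts to
that of $\dG$. So we also have $\H^{\ra}_{\HH}(V,\cM)\iso\H^{\la}_{\GG}(V,\cM)$. This
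gives, functorially in $V$ and $K$,
\begin{align*}
\H^{\la}_{\GG}(V,q_!(\cM\otimes K))&\iso q_!(\H^{\la}_{\GG}(V,\cM)\otimes K)\\
&\iso q_!(\H^{\ra}_{\HH}(V,\cM)\otimes K)\iso q_!(\cM\otimes\H^{\la}_{\HH}(V,K)),
\end{align*}
where the first and last steps are base change and the projection formula. Each step
is compatible with iteration, permutation of the points and restriction to the
diagonal. Hence the Hecke isomorphisms of $K=K_{E,\chi,\HH}$ induce isomorphisms
$\alpha_V$ for $F_{\GG}(K)$ satisfying H1) and H2).
\end{proof}

\section{Main results}
\label{Sect_results}

We keep the assumptions of Section~\ref{Sect_E}.

\ssec{From $\dH$ to $\dG$}

\begin{Pp}
\label{Pp_Hecke}
An $\dH$-Hecke structure $\alpha$ on $K\in\D^{\prec}(\Bun_{\GG})$ canonically
determines an endomorphism $\epsilon$ of $K$ with $\epsilon^2=1$ and a $\dG$-Hecke
structure $\alpha'$ on $K$. Both $\alpha$ and $\alpha'$ commute with $\epsilon$.
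\end{Pp}

\ssec{A linear period} Let $\cS_d\subset\Bun_2\times\Bun_2$ be the component of pairs
$(L,L')$ with $\deg L=d+4\deg\Omega$ and $\deg L'=d+2\deg\Omega$. Denoting inverse
images by their arguments, put
$$
\Pi_d=\RG_c\big(\cS_d,\ \Aut_E(L\oplus L')\otimes A\chi^{-1}(\det L)\big).
$$

\begin{Pp}
\label{Pp_period}
If $d$ is even and large enough then $\Pi_d\ne0$.
\end{Pp}

\ssec{Automorphic sheaves for $\GSp_4$}

\begin{Thm}[Lysenko]
\label{Thm_main}
Put $\cK=F_{\GG}(K_{E,\chi,\HH})$.

\noindent
i) One has canonically $\cK\iso\oplus_{a\in\mu_2}\cK_a$ in $\D^{\prec}(\Bun_{\GG})$,
and each $\cK_a$ is canonically an $E_{\dG}$-Hecke eigen-sheaf.

\noindent
ii) One has $\cK\ne0$. In particular, $\D^{\prec}(\Bun_{\GG})$ contains a nonzero
$E_{\dG}$-Hecke eigen-sheaf.
\end{Thm}
\begin{proof}
i) Apply Proposition~\ref{Pp_Hecke} to the structure given by
Lemma~\ref{Lm_backward}, and let $\cK_a$ be the image of the idempotent
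$(1+a\epsilon)/2$.

\smallskip\noindent
ii) Write $K=K_{E,\chi,\HH}$ and suppose that $\cK=0$. Let $\cY$ classify
$(\cV,\cC)\in\Bun_{\HH}$ with an isometric map to $\cV$ from the hyperbolic plane
$U=\cO\oplus\cC$. The fibre of $\cY\to\Pic X$ over $\cC$ is a fibre of
$\pi:\cY_{U,\cC}\to Q$. The Fourier transform is invertible, so $\pi_!K=0$ by
Theorem~\ref{Thm_theta}~b). It follows that $\RG_c(\cY',K)=0$ for every connected
component $\cY'$ of $\cY$.

By Witt's theorem $\cY=\Bun_{\HH'}$, where $\HH'\subset\HH$ is the subgroup fixing the
vector $e_1\wedge e_2$ and preserving the line through $e_3\wedge e_4$. Its preimage
in $\GL_4\times\Gm$ consists of the elements $(\on{diag}(h,h'),\det h^{-1})$. Thus
$\HH'$ is the quotient of $\GL_2\times\GL_2$ by the diagonal $\Gm$. Since
$\H^2(X,\Gm)=0$, the map
$$
\Bun_2\times\Bun_2\to\cY,\qquad(L,L')\mapsto\wedge^2(L\oplus L')\otimes(\det L)^{-1},
$$
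is a torsor under $\Pic X$. It restricts to a torsor $\rho:\cS_d\to\cY'$ under
$\Pic^0X$ over some component $\cY'$, and $\rho^*K$ is a shift of the integrand of
$\Pi_d$.

The group stack $\Pic^0X$ is connected, so translations act trivially on its
cohomology, and the cohomology sheaves of $\rho_!\Qlb$ are constant. This complex is
bounded above, and $K$ vanishes outside an open substack of $\cY'$ of finite type. So
$\RG_c(\cY',K)=0$ implies $\RG_c(\cY',K\otimes\rho_!\Qlb)=0$. Hence $\Pi_d=0$ for all
$d$, contrary to Proposition~\ref{Pp_period}.
\end{proof}

\section{Proofs}
\label{Sect_proofs}

\ssec{Hecke structures as matrices}

\sssec{} Fix $K\in\D^{\prec}(\Bun_{\GG})$ and $x\in X$. Let $\Gamma\subset\dG$ be the
Zariski closure of the monodromy of $E_{\dG}$ at $x$. It has a faithful irreducible
representation, so its representations are semisimple. The same then holds for
$S=\Gamma\times\dG$. The local system $E^V$ makes sense for $V\in\Rep(\Gamma)$, and
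$\Rep(S)$ acts on $\D^{\prec}(\Bun_{\GG}\times X)$ by
$$
(V\boxtimes V')\star F=E^V\otimes(V'*F).
$$
Put $\bA=\oplus_P\,P\otimes\Hom(P\star K_X,K_X)$, the sum being over the irreducible
representations of $S$. By semisimplicity, $\Hom_S(P,\bA)=\Hom(P\star K_X,K_X)$ for
all $P\in\Rep(S)$. Define the product of $f:P\to\bA$ and $f':P'\to\bA$ to be the map
$P\otimes P'\to\bA$ corresponding to $f\circ(P\star f')$. This makes $\bA$ an
associative unital algebra with an action of $S$, and $\bA^S=\End(K_X)$. Duality in
$\Rep(S)$ gives
\begin{equation}
\label{eq_matrices}
\Hom(P\star K_X,\,P'\star K_X)=(\Hom(P,P')\otimes\bA)^S.
\end{equation}
So morphisms are invariant matrices with entries in $\bA$. By the definition of the
product, composition is matrix multiplication, and the functor $P''\star(\cdot)$ sends
a matrix $a$ to $\id_{P''}\otimes a$.

The same construction for the action of $\Rep(S\times S)$ and the object $K_{X^2}$
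gives an algebra $\bA_2$. The inverse images under the two projections $X^2\to X$ give
homomorphisms $j_1,j_2:\bA\to\bA_2$. Call a subalgebra $R\subset\bA$ \emph{local} if
$j_1(R)$ commutes with $j_2(R)$.

Let $\Sigma$ be $\dG$ or $\dH$, and let $(\gamma,h)\in S$ act on $\Sigma$ by
$y\mapsto\gamma yh^{-1}$.

\begin{Lm}
\label{Lm_dictionary}
The $\Sigma$-Hecke structures on $K$ correspond bijectively to the $S$-equivariant
homomorphisms of unital algebras $\phi:\cO(\Sigma)\to\bA$ with local image. The matrix
of $\alpha_V$ is obtained by applying $\phi$ to the matrix coefficients of $V$.
\end{Lm}
\begin{proof}
By (\ref{eq_matrices}), a morphism $\alpha_V:V*K_X\to K\boxtimes E^V$ is an invariant
matrix $a_V\in\End(V)\otimes\bA$, where $\dG$ acts on the source and $\Gamma$ on the
target. One has $\cO(\Sigma)=\oplus_V\End(V)^*$, the sum over irreducible $V$. So a
functorial family $(\alpha_V)$ is the same as an equivariant linear map
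$\phi:\cO(\Sigma)\to\bA$.

Condition H2) reads $a_{V\otimes V'}=(a_V\otimes\id)(\id\otimes a_{V'})$, which says
that $\phi$ is multiplicative. In that case all the $a_V$ are invertible if and only
if $\phi(1)=1$. Condition H1) says that $j_1(a_V)\otimes\id$ commutes with
$\id\otimes j_2(a_{V'})$. This means that each entry of $j_1(a_V)$ commutes with each
entry of $j_2(a_{V'})$, that is, the image of $\phi$ is local.
\end{proof}

\begin{Lm}
\label{Lm_cube}
Let $\cE$ be an irreducible local system on $X$ and $t\in\End(K\boxtimes\cE)$. There
is a unique $\epsilon\in\End(K)$ such that $t$ restricts to $\epsilon\otimes\id$ over
each point of $X$. One has $(t-\epsilon\boxtimes\id)^3=0$.
\end{Lm}
\begin{proof}
By adjunction and the projection formula for the proper map
$\Bun_{\GG}\times X\to\Bun_{\GG}$, the external product is an isomorphism
$$
\bigoplus_{i=0}^2\Hom(K,K[-i])\otimes\Ext^i(\cE,\cE)\iso\End(K\boxtimes\cE).
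$$
This is a grading of the algebra $\End(K\boxtimes\cE)$. The elements of positive
degree vanish over each point of $X$, and a product of three of them is zero. By
Schur's lemma, the part of degree zero is $\End(K)$. Take for $\epsilon$ the component
of $t$ of degree zero.
\end{proof}

\ssec{Proof of Proposition~\ref{Pp_Hecke}} By Lemma~\ref{Lm_dictionary}, $\alpha$ is a
homomorphism $\phi:\cO(\dH)\to\bA$. Its image $R$ is a commutative local subalgebra,
and we view $\phi$ as a point $(c,b)\in\dH(R)$. Put
$$
t=c^{-1}bb^{\dagger},\qquad u=\tfrac14\tr(t)\in R.
$$
A self-adjoint $4\times4$ matrix $y$ satisfies the Pfaffian form of the
Cayley--Hamilton identity, $y^2-\frac12\tr(y)y+\pf(y)=0$, where
$\pf(y)=\Pf(yJ^{-1})/\Pf(J^{-1})$. We have $t^{\dagger}=t$ and
$\pf(t)=c^{-2}\det b=1$. Therefore
\begin{equation}
\label{eq_CH}
t^2-2ut+1=0.
\end{equation}

\smallskip\noindent
{\bf Step 1.} We construct $\epsilon$. As a function on $\dH$, $c^{-1}bb^{\dagger}$ is
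unchanged by right translations by $\dG$, and a left translation by
$\gamma\in\Gamma$ conjugates it by $\gamma$. By (\ref{eq_matrices}), $t$ is therefore
an endomorphism of $K\boxtimes E^{V_0}$, and $4u\in\End(K_X)$ is its partial trace
along $E^{V_0}$.

Let $\epsilon\in\End(K)$ be given by Lemma~\ref{Lm_cube}. We also write $\epsilon$ for
its image in $\End(K_X)=\bA^S$. Over $x$, the morphism $t$ restricts to
$\epsilon\otimes\id$, so $u$ restricts to $\epsilon$. Restricting (\ref{eq_CH}) to $x$,
we get $\epsilon^2=1$.

\smallskip\noindent
{\bf Step 2.} We check that $\epsilon$ commutes with $\alpha$. Since $u\in R$ and $R$
is local, $j_2(u)$ commutes with the entries of $j_1(a_V)$ for all $V\in\Rep(\dH)$.
On $\Bun_{\GG}\times X^2$ this reads
$$
\pr_1^*\alpha_V\circ\big((V\boxtimes\Qlb)*\pr_2^*u\big)
=(\pr_2^*u\otimes\id)\circ\pr_1^*\alpha_V.
$$
Restrict this equality to $X\times\{x\}$. We get
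$\alpha_V\circ(V*\epsilon)=(\epsilon\boxtimes\id)\circ\alpha_V$, as required.
Equivalently, $\epsilon$ commutes with $R$. So $R'=R[\epsilon]$ is commutative. It is
also local, because $j_1(\epsilon)=j_2(\epsilon)$.

\smallskip\noindent
{\bf Step 3.} We construct $\alpha'$. The matrix $m=\epsilon t-1=\epsilon(t-\epsilon)$
has entries in $R'$, is self-adjoint, and satisfies $m^3=0$ by Lemma~\ref{Lm_cube}. Put
$$
s=1-\tfrac12m+\tfrac38m^2,\qquad b'=sb.
$$
Then $s$ is self-adjoint and commutes with $t$, and
$s^2=1-m+m^2=(\epsilon t)^{-1}$. Hence
$$
b'b'^{\dagger}=s(ct)s=\epsilon c.
$$
Thus $b'$ is a symplectic similitude with invertible multiplier $\epsilon c$, so
$(\epsilon c,b')\in\dG(R')$. Let $\phi':\cO(\dG)\to R'\subset\bA$ be the corresponding
homomorphism.

The matrix $b'$ is $S$-invariant, being the matrix of the morphism
$s\circ\alpha_{V_0}$. Since $\cO(\dG)$ is a localization of the algebra generated by
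the matrix coefficients of $V_0$, it follows that $\phi'$ is equivariant. Its image
lies in $R'$, so it is local and commutes with $\epsilon$. By
Lemma~\ref{Lm_dictionary}, $\phi'$ is a $\dG$-Hecke structure $\alpha'$ commuting with
$\epsilon$. \qed

\begin{Rem}
We do not claim that $\alpha'$ restricts to $\alpha$ on $\Rep(\dH)$, and
Theorem~\ref{Thm_main} does not require it. On the standard representation the two are
related by $\alpha'_{V_0}=s\circ\alpha_{V_0}$, where $s$ is the identity over each
point of $X$.
\end{Rem}

\ssec{Proof of Proposition~\ref{Pp_period}} \

\smallskip\noindent
{\bf Step 1.} We add a section. Let $\cS'_d$ classify $(L,L')\in\cS_d$ with a nonzero
map $\Omega^3\to L$. Define $\Pi'_d$ as $\Pi_d$, with $\cS'_d$ in place of $\cS_d$.

Let $d$ be even. By Theorem~\ref{Thm_Aut}~a), if the stalk of $\Aut_E$ at $L\oplus L'$
is nonzero then $(L\oplus L')(-\frac d2x)$ lies in a bounded family independent of
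$d$. So for large $d$ the integrand vanishes outside the open substack of $\cS_d$
where $\Ext^1(\Omega^3,L)=0$. Over this substack, $\cS'_d$ is the complement of the
zero section in a vector bundle of some rank $r$. We get a distinguished triangle
$\Pi'_d\to\Pi_d[-2r]\to\Pi_d$. It suffices therefore to prove $\Pi'_d\ne0$.

\smallskip\noindent
{\bf Step 2.} We stratify. The stack
$\cZ^{\lambda}=\cS'_d\times_{\Bun'_4}\cQ^{\lambda}$ classifies a point of
$\cQ^{\lambda}$ and a decomposition $W=L\oplus L'$ with $(L,L')\in\cS_d$ and
$N_1\subset L$. By Theorem~\ref{Thm_Aut}~b) and base change, a shift of $\Pi'_d$ is
glued from the complexes
$$
C_{\lambda}=\RG_c\big(\cZ^{\lambda},\
\ev^*\cL_\psi\otimes E_{\lambda}\otimes A\chi^{-1}(\det L)\big)[-2(3d_1+2d_2+d_3)]
$$
with $d_1+\ldots+d_4=2d$. We show that only a closed substack of $\cZ^{\lambda}$
contributes to $C_\lambda$.

A point of $\cZ^{\lambda}$ consists of the divisors $D_i$, the bundles $L/N_1$ and
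$L'$, a flag on $W/W_1=(L/N_1)\oplus L'$ with quotients $N_2,N_3,N_4$, and an arbitrary
extension
$$
e:\quad0\to N_1\to L\to L/N_1\to0.
$$
Let $f:N_2\to L/N_1$ be the first component of $N_2\subset W/W_1$. Let $e$ vary, the
other data being fixed. Then $\det L$, $\ev_2$ and $\ev_3$ do not change. The extension
$W_2$ of $N_2$ by $N_1$ is $f^*e$, so $\ev_1$ is the Serre pairing of $e$ with
$$
(f\otimes\id)\circ\iota_1:N_1\to(L/N_1)\otimes\Omega.
$$
If $f\ne0$, this is a nonzero linear function of $e$, and the integral over $e$
vanishes because $\RG_c(\mathbb A^1,\cL_\psi)=0$. So we may replace $\cZ^{\lambda}$ by
the closed substack $f=0$.

On this substack $N_2\subset L'$, $\ev_1=0$ and $W/W_2=(L/N_1)\oplus(L'/N_2)$. Let
$f':N_3\to L'/N_2$ be the second component of $N_3\subset W/W_2$. Now let the extension
$e':0\to N_2\to L'\to L'/N_2\to0$ vary. Then $\det L$ and $\ev_3$ do not change, and
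$\ev_2$ is the pairing of $e'$ with $(f'\otimes\id)\circ\iota_2$. As before, we may
pass to the closed substack $f'=0$.

When $f=f'=0$ we have $L/N_1=N_3$ and $L'/N_2=N_4$. The remaining stack thus classifies
a point of $X^{\lambda}$ and two extensions
\begin{equation}
\label{eq_ext}
0\to N_1\to L\to N_3\to0,\qquad0\to N_2\to L'\to N_4\to0,
\end{equation}
with $(L,L')\in\cS_d$. The function $\ev$ vanishes on it.

\smallskip\noindent
{\bf Step 3.} We compare degrees. The condition $(L,L')\in\cS_d$ in (\ref{eq_ext})
means $d_1+d_3=d=d_2+d_4$. Since $d_1\le d_2$ and $d_3\le d_4$, we get $C_{\lambda}=0$
unless
$$
\lambda=\lambda_j=(j,j,d-j,d-j),\qquad0\le j\le d/2.
$$
For $\lambda=\lambda_j$, each extension in (\ref{eq_ext}) ranges over a vector bundle
stack over $X^{\lambda}$. By Riemann--Roch, both have rank $d-2j-3(g-1)$. Integrating
over a vector bundle stack of rank $r$ gives a shift $[-2r]$. Moreover
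$3d_1+2d_2+d_3=d+4j$, and the sum
$$
(d+4j)+2\big(d-2j-3(g-1)\big)=3d-6(g-1)
$$
does not depend on $j$. Finally, $\det L=\Omega^4(D_1+D_3)$. So a shift of $\Pi'_d$ is
glued from the complexes
$$
T_j=\RG\big(X^{\lambda_j},\ E_{\lambda_j}\otimes(\chi^{-1})^{(d)}(D_1+D_3)\big),
\qquad0\le j\le d/2.
$$
As $\dim X^{\lambda_j}=d-j$, the $T_j$ with $j>0$ lie in degrees $\le2d-2$. Hence the
cohomology of the glued complex in degree $2d$ is $\H^{2d}(T_0)$.

Let $X^{(d)}_{\circ}\subset X^{(d)}$ be the open subscheme of reduced divisors. Its
complement has dimension $d-1$, so
$$
\H^{2d}(T_0)=\H^{2d}_c\big(X^{(d)}_{\circ},\ (\wedge^2E\otimes\chi^{-1})^{(d)}\big).
$$
The form $\omega$ gives a surjection $(\wedge^2E\otimes\chi^{-1})^{(d)}\to\Qlb$. The
top cohomology is right exact, so $\H^{2d}(T_0)$ surjects onto
$\H^{2d}_c(X^{(d)}_{\circ},\Qlb)=\Qlb$. Thus $\Pi'_d\ne0$. \qed

\end{document}
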